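\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,url,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of identities for alternating knots]{A short proof of the Rogers-Ramanujan type identities for alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary: 33D15; Secondary: 05A30, 57M25}
\keywords{$q$-series identities, false theta functions, transfer matrices, alternating knots}


\begin{abstract}
We give a short, uniform proof of the identities for alternating knots which were conjectured by Garoufalidis, L{\^e} and Zagier and proved by Keilthy and Osburn. The theta and false theta functions arise as traces of a triangular matrix, and the only summation formula needed is Euler's expansion of $1/(t;q)_{\infty}$.
\end{abstract}

\maketitle

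\section{Introduction}

Perhaps the most elementary $q$-series evaluation is Euler's identity (see (II.1) in \cite{gr})
\begin{equation} \label{euler}
\sum_{n \geq 0} \frac{t^n}{(q)_n} = \frac{1}{(t)_{\infty}},
\end{equation}
where $(t)_n = (1-t)(1-tq) \cdots (1-tq^{n-1})$ for $0 \leq n \leq \infty$. Identities of Rogers-Ramanujan type, which turn sums with quadratic exponents into theta or false theta functions, usually require a good deal more. We show that (\ref{euler}) is enough for a family of such identities from knot theory.

The coefficients of the colored Jones polynomials of an alternating knot $K$ stabilize to a power series $\Phi_K(q)$, called the tail. Garoufalidis and L{\^e} \cite{gl} wrote this series as a $q$-multisum. With Zagier, they predicted 43 evaluations of $\Phi_K(q)$ and $\Phi_{-K}(q)$, where $-K$ is the mirror of $K$, in terms of
\begin{equation*}
h_r = \sum_{n \in \mathbb{Z}} \epsilon_r(n) q^{\frac{rn(n+1)}{2} - n}, \qquad
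\epsilon_r(n) = \begin{cases} (-1)^n & \text{if $r$ is odd,} \\ 1 & \text{if $r$ is even, $n \geq 0$,} \\ -1 & \text{if $r$ is even, $n < 0$.} \end{cases}
\end{equation*}
Table \ref{tbl} lists these with the corrections and naming conventions of Keilthy and Osburn \cite{ko}. In it, $K_p$ is the $p$th twist knot and $T(2,p)$ is the left-handed two-strand torus knot with $2p+1$ crossings. Nothing is asserted about $\Phi_{8_5}(q)$.

\begin{table}[ht]
\begin{tabular}{|c|c|c||c|c|c|}
\hline
$K$ & $\Phi_K(q)$ & $\Phi_{-K}(q)$ & $K$ & $\Phi_K(q)$ & $\Phi_{-K}(q)$ \\ \hline
$3_1$ & $h_3$ & $1$ & $7_5$ & $h_3 h_4$ & $h_4$ \\
$4_1$ & $h_3$ & $h_3$ & $7_6$ & $h_3 h_4$ & $h_3^2$ \\
$5_1$ & $h_5$ & $1$ & $7_7$ & $h_3^3$ & $h_3^2$ \\
$5_2$ & $h_4$ & $h_3$ & $8_1$ & $h_7$ & $h_3$ \\
$6_1$ & $h_5$ & $h_3$ & $8_2$ & $h_3 h_6$ & $h_3$ \\
$6_2$ & $h_3 h_4$ & $h_3$ & $8_3$ & $h_5$ & $h_5$ \\
$6_3$ & $h_3^2$ & $h_3^2$ & $8_4$ & $h_3$ & $h_4 h_5$ \\
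$7_1$ & $h_7$ & $1$ & $8_5$ & ? & $h_3$ \\
$7_2$ & $h_6$ & $h_3$ & $K_p$, $p>0$ & $h_{2p}$ & $h_3$ \\
$7_3$ & $h_5$ & $h_4$ & $K_p$, $p<0$ & $h_{2|p|+1}$ & $h_3$ \\
$7_4$ & $h_4^2$ & $h_3$ & $T(2,p)$, $p>0$ & $h_{2p+1}$ & $1$ \\ \hline
\end{tabular}
\medskip
\caption{\label{tbl}}
\end{table}

Andrews \cite{and} settled three of the entries, and the full result is the main theorem of \cite{ko}.

\begin{thm}[Keilthy and Osburn] \label{main}
All 43 evaluations in Table \ref{tbl} hold.
\end{thm}

The proof in \cite{ko} consists of fourteen separate computations. These draw on a multiple Sears transformation of Andrews and Bowman, the Bailey chain, the Jacobi triple product and the Rogers-Ramanujan and Andrews-Gordon identities. There is also a topological route. Armond and Dasbach \cite{ad} used skein theory to show that tails multiply when Tait graphs are glued along an edge (see also \cite{mh}), and the factors can be read off from the colored Jones polynomials of torus links. The resulting rule, that gluing on an $r$-gon multiplies the tail by $h_r$, is Lemma 1.5 of Garoufalidis and Vuong \cite{gv}. Osburn and Storzer \cite{os} recently decomposed the Tait graphs of a large class of arborescent links into polygons, and their product formula contains Table \ref{tbl}.

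We take the idea of removing one polygon at a time from these papers, but we do not use their product formulas. Our contribution is a direct proof of the underlying $q$-series identity, for odd and even $r$ at once. The sum attached to an $r$-gon is built by iterating a linear operator. This operator has a symmetric kernel and, by (\ref{euler}), a triangular matrix. Comparing two traces produces $h_r$, and a shift of the summation index completes the argument.

Section 2 contains this computation. In Section 3, we recall the multisums and describe the relevant Tait graphs. Theorem \ref{main} follows in Section 4 by induction on the number of faces.

\section{Preliminaries}

Put $\lambda_n = (-1)^n q^{n(n+1)/2}$. Pairing the terms $n$ and $-n-1$ in the definition of $h_r$ gives, for either parity of $r$,
\begin{equation} \label{h}
h_r = \sum_{n \geq 0} \lambda_n^r \, (q^{-n} - q^{n+1}).
\end{equation}
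For $r=2$ this telescopes to $h_2 = 1$.

We work in the ring $R = \mathbb{Z}[z][[q]]$ of formal power series in $q$ whose coefficients are polynomials in $z$. A $\mathbb{Z}[[q]]$-linear map of $R$ preserves each $q^N R$. It therefore commutes with convergent sums and is determined by its values on $1, z, z^2, \dotsc$. For $a, b \geq 0$ and $f \in R$, define
\begin{equation*}
w_{a,b}(z) = \lambda_a \, (q^{a+1}z)_{\infty} \frac{(q^{a+1}z)^b}{(q)_b}, \qquad M_a f = \sum_{b \geq 0} f(q^b) \, w_{a,b}.
\end{equation*}

The linear operator $M_a$ can be viewed in two ways. On the one hand, $(q^{a+b+1})_{\infty} = (q)_{\infty}/(q)_{a+b}$, and so iterating the definition gives, for $k, b_0 \geq 0$,
\begin{equation} \label{path}
(M_a^k f)(q^{b_0}) = \lambda_a^k \, (q)_{\infty}^k \sum_{b_1, \dotsc, b_k \geq 0} f(q^{b_k}) \prod_{i=1}^{k} \frac{q^{b_i(b_{i-1} + a + 1)}}{(q)_{b_i} (q)_{a + b_{i-1}}}.
\end{equation}
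On the other hand, (\ref{euler}) with $t = q^{a+n+1}z$ gives
\begin{equation} \label{tri}
M_a z^n = \lambda_a \frac{(q^{a+1}z)_{\infty}}{(q^{a+n+1}z)_{\infty}} = \lambda_a \, (q^{a+1}z)_n.
\end{equation}

For the rest of this section, we fix $r \geq 2$ and set $g_a = M_a^{r-2} w_{a,0}$.

\begin{lem} \label{trace}
We have $g_0(0) = h_r$.
\end{lem}

\begin{proof}
Let $f_b = M_0^{r-1} w_{0,b}$, so that $M_0^r z^n = \sum_{b \geq 0} q^{bn} f_b$. By (\ref{tri}), $M_0 z^n = (qz)_n$ is a polynomial of degree $n$ with leading coefficient $\lambda_n$. Thus $M_0$ is triangular, and the coefficient of $z^n$ in $M_0^r z^n$ is
\begin{equation*}
\lambda_n^r = \sum_{b \geq 0} q^{bn} \, [z^n] f_b.
\end{equation*}
We multiply by $t^n$, where $t = q$ or $t = q^{-1}$, and sum over $n$ to obtain
\begin{equation} \label{tr}
\sum_{n \geq 0} \lambda_n^r \, t^n = \sum_{b \geq 0} f_b(tq^b).
\end{equation}
The double sum converges for both values of $t$. Indeed, $w_{0,b} \in q^b R$ and $r \geq 2$, so (\ref{tri}) shows that $f_b(z) = q^b u_b(qz)$ for some $u_b \in R$.

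Next, for $b, c \geq 0$, (\ref{path}) gives
\begin{equation*}
q^c f_b(q^c) = (q)_{\infty}^r \frac{q^{b+c}}{(q)_b (q)_c} \sum_{b_1, \dotsc, b_{r-1} \geq 0} \frac{q^{c b_1 + b_1 b_2 + \cdots + b_{r-1} b + b_1 + \cdots + b_{r-1}}}{(q)_{b_1}^2 \cdots (q)_{b_{r-1}}^2}.
\end{equation*}
Reversing the order of the $b_i$ shows that this is symmetric in $b$ and $c$. In particular,
\begin{equation} \label{sym}
q f_b(q^{b+1}) = f_{b+1}(q^b).
\end{equation}
Hence
\begin{align*}
h_r &= \sum_{b \geq 0} f_b(q^{b-1}) - q \sum_{b \geq 0} f_b(q^{b+1}) && (\text{by (\ref{h}) and (\ref{tr})}) \\
&= \sum_{b \geq 0} f_b(q^{b-1}) - \sum_{b \geq 0} f_{b+1}(q^{b}) && (\text{by (\ref{sym})}) \\
&= f_0(q^{-1}).
\end{align*}
Finally, $f_0 = M_0 g_0$, and at $z = q^{-1}$ the polynomial $M_0 z^n = (qz)_n$ equals $1$ for $n=0$ and vanishes for $n>0$. So $f_0(q^{-1}) = g_0(0)$.
\end{proof}

We can now evaluate the sum attached to an $r$-gon. The point is that the answer does not depend on $b_0$.

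\begin{lem} \label{polygon}
For all $r \geq 2$ and $b_0 \geq 0$,
\begin{equation} \label{key}
(q)_{\infty}^{r-1} \sum_{a, b_1, \dotsc, b_{r-2} \geq 0} \frac{\lambda_a^r \, q^{a(b_0 - 1)}}{(q)_a (q)_{a + b_0}} \prod_{i=1}^{r-2} \frac{q^{b_i(b_{i-1} + a + 1)}}{(q)_{b_i} (q)_{a + b_i}} = h_r.
\end{equation}
\end{lem}

\begin{proof}
Since $w_{a,0}(q^b) = \lambda_a (q)_{\infty}/(q)_{a+b}$, it follows from (\ref{path}) that the left side of (\ref{key}) is $P(q^{b_0})$, where
\begin{equation*}
P(z) = \sum_{a \geq 0} \frac{\lambda_a q^{-a} z^a}{(q)_a} \, g_a(z) \in R.
\end{equation*}
By Lemma \ref{trace}, $P(0) = g_0(0) = h_r$. It remains to show that $P$ does not depend on $z$.

Let $Df = (f(z) - f(qz))/z$, so that $Dz^n = (1-q^n) z^{n-1}$. Taking out the common factors and using $\lambda_{a+1} = -q^{a+1} \lambda_a$, we find for $n \geq 1$ that
\begin{equation*}
D \bigl( \lambda_a (q^{a+1}z)_n \bigr) = (1 - q^n) \, \lambda_{a+1} (q^{a+2}z)_{n-1}.
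\end{equation*}
By (\ref{tri}), this says that $D M_a = M_{a+1} D$ (both sides kill constants). Letting $n \to \infty$, it also says that $D w_{a,0} = w_{a+1,0}$. Therefore $D g_a = g_{a+1}$, and so
\begin{align*}
P(qz) &= \sum_{a \geq 0} \frac{\lambda_a z^a}{(q)_a} \bigl( g_a(z) - z g_{a+1}(z) \bigr) \\
&= \sum_{a \geq 0} \frac{\lambda_a z^a}{(q)_a} \bigl( 1 + q^{-a}(1 - q^a) \bigr) g_a(z) \quad (\text{shift $a \to a-1$ in the second term}) \\
&= P(z).
\end{align*}
Thus $(1-q^n) [z^n] P = 0$ for all $n$, and $P(z) = P(0)$.
\end{proof}

Several parts of this section have precedents. The case $r=2$ of (\ref{key}) is the classical Durfee rectangle identity, which is also used in \cite{and} and \cite{ko}. The equality $P(z) = g_0(0)$ is an instance of Jackson's $q$-Taylor formula (see \cite{kc}). When written out for $r \geq 4$, Lemma \ref{trace} becomes
\begin{equation*}
(q)_{\infty}^{r-2} \sum_{b_1, \dotsc, b_{r-3} \geq 0} \frac{q^{b_1 b_2 + \cdots + b_{r-4} b_{r-3} + b_1 + \cdots + b_{r-3}}}{(q)_{b_1}^2 \cdots (q)_{b_{r-3}}^2} = h_r.
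\end{equation*}
This identity is known. It is due to Ramanujan for $r=4$, was predicted by C{\'o}rdova and Shao \cite{cs} for odd $r$ and was proved by Jennings-Shaffer and Milas \cite{jm}; see \cite{kmr} for a treatment using the quantum dilogarithm and Bailey pairs. Reading a cyclic sum as a trace is the standard transfer matrix method, and Fulman \cite{ful} proved the Rogers-Ramanujan identities by explicitly diagonalizing a triangular matrix. In our argument the symmetry (\ref{sym}) makes eigenvectors unnecessary. We have not seen this step elsewhere.

\section{$\Phi_{K}(q)$ and $\Phi_{-K}(q)$}

Let $G$ be a connected graph on the sphere with $c$ edges. Choose a face of $G$, called exterior, and a vertex on it, called the root. A \emph{state} assigns an integer $a_F$ to each face $F$ and an integer $b_v$ to each vertex $v$, in such a way that the exterior face and the root receive $0$ and $a_F + b_v \geq 0$ whenever $v$ lies on $F$. If $r(F)$ is the number of sides of $F$, we set
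\begin{equation} \label{phi}
\Phi_G(q) = (q)_{\infty}^c \sum_{\text{states}} \; \prod_{v} q^{b_v} \prod_{\text{edges } vw} q^{b_v b_w} \prod_{F} \Biggl( \lambda_{a_F}^{r(F)} q^{-a_F} \prod_{v \in F} \frac{q^{a_F b_v}}{(q)_{a_F + b_v}} \Biggr).
\end{equation}

Now take a reduced alternating diagram of $K$ and color its regions as a checkerboard. Each color gives a Tait graph, which has a vertex for each region of that color and an edge for each crossing. One of these two graphs is $\mathcal{T}_K$ and the other is $\mathcal{T}_{-K}$. The multisums in Table \ref{tbl} are
\begin{equation*}
\Phi_K(q) = \Phi_{\mathcal{T}_K}(q), \qquad \Phi_{-K}(q) = \Phi_{\mathcal{T}_{-K}}(q).
\end{equation*}
This is the construction of \cite{ko} in the notation of Definition 1.1 in \cite{gv}: the $B$-regions of \cite{ko} are the vertices and the $A$-regions are the faces. By Theorem 1.10 in \cite{gl}, in the normalization of Theorem 2.1 in \cite{gv}, $\Phi_{\mathcal{T}_K}(q)$ is the tail of $K$ for every choice of reduced alternating diagram, exterior face and root. We use this result only to know that $\Phi_K(q)$ is well defined.

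A \emph{fan} consists of a path, a root not on the path and some edges, called spokes, from the root to the path. Parallel spokes are allowed, the path may be a single vertex and each end of the path must meet a spoke. The interior faces lie between consecutive spokes. If they have $r_1, \dotsc, r_m \geq 2$ sides, in this order, we denote the fan by $\mathcal{F}(r_1, \dotsc, r_m)$. Every vertex of a fan lies on the exterior face and every face contains the root. So a state of a fan is simply a choice of a nonnegative integer for each interior face and each vertex of the path.

For example, $\mathcal{T}_{6_2}$ is the fan $\mathcal{F}(4,3)$:
\begin{center}
\begin{tikzpicture}[scale=0.9]
\coordinate (u) at (0,0);
\coordinate (b) at (-2.4,1.5);
\coordinate (c) at (-0.8,1.5);
\coordinate (d) at (0.8,1.5);
\coordinate (e) at (2.4,1.5);
\draw (u)--(b)--(c)--(d)--(e)--(u)--(d);
\foreach \p in {u,b,c,d,e} \fill (\p) circle (2pt);
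\node[below] at (u) {$0$};
\node[above] at (b) {$b$};
\node[above] at (c) {$c$};
\node[above] at (d) {$d$};
\node[above] at (e) {$e$};
\node at (-0.5,0.95) {$a$};
\node at (1.15,1.12) {$f$};
\end{tikzpicture}
\end{center}
Here (\ref{phi}) reads
\begin{equation*}
\Phi_{6_2}(q) = (q)_{\infty}^6 \sum_{a,b,c,d,e,f \geq 0} \frac{(-1)^f q^{2a^2 + a + \frac{f(3f+1)}{2} + a(b+c+d) + f(d+e) + bc + cd + de + b + c + d + e}}{(q)_a (q)_b (q)_c (q)_d (q)_e (q)_f (q)_{a+b} (q)_{a+c} (q)_{a+d} (q)_{d+f} (q)_{e+f}}.
\end{equation*}
In the same way, each of the fourteen multisums evaluated in Section 4 of \cite{ko} is, term by term, the sum in (\ref{phi}) for a fan.

The reason is that every knot in Table \ref{tbl} other than $8_5$ is a two-bridge knot. The standard diagram with Conway symbol $n_1 \, n_2 \cdots n_l$ is drawn along four horizontal strands, numbered from the top. Its $i$th twist region has $n_i$ crossings, between strands 2 and 3 for odd $i$ and between strands 1 and 2 for even $i$. At the left end, we join strand 1 to 2 and 3 to 4. At the right end, we do the same if $l$ is odd, and join 1 to 4 and 2 to 3 if $l$ is even.

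The vertices of one Tait graph are the region above strand 1, which we take as the root, and the regions between strands 2 and 3. Crossings in odd twist regions give the edges of a path and those in even twist regions give spokes. The vertices of the other Tait graph are the region between strands 3 and 4, which we take as the root, and the regions between strands 1 and 2. Here the roles of odd and even are exchanged. The only exceptions are the first and last crossings of the diagram, which are spokes in both graphs. So both graphs are fans. If we put
\begin{equation} \label{ri}
r_i = n_i + 2 - \delta_{i,1} - \delta_{i,l},
\end{equation}
then, apart from additional two-sided faces, the interior faces of the first have $r_1, r_3, \dotsc$ sides and those of the second have $r_2, r_4, \dotsc$ sides. The same numbers appear in \cite{os}.

Table \ref{conway} lists the Conway symbols (see Appendix C in \cite{rol}) and the numbers (\ref{ri}). Which of two mirror images is called $K$ is a matter of convention. We follow \cite{ko} and underline the $r_i$ which belong to $\mathcal{T}_K$. The others belong to $\mathcal{T}_{-K}$.

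\begin{table}[ht]
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{|c|c|c||c|c|c|}
\hline
$K$ & $n_i$ & $r_i$ & $K$ & $n_i$ & $r_i$ \\ \hline
$3_1$ & $3$ & $\underline{3}$ & $7_5$ & $3,2,2$ & $\underline{4},4,\underline{3}$ \\
$4_1$ & $2,2$ & $\underline{3},3$ & $7_6$ & $2,2,1,2$ & $3,\underline{4},3,\underline{3}$ \\
$5_1$ & $5$ & $\underline{5}$ & $7_7$ & $2,1,1,1,2$ & $\underline{3},3,\underline{3},3,\underline{3}$ \\
$5_2$ & $3,2$ & $\underline{4},3$ & $8_1$ & $6,2$ & $\underline{7},3$ \\
$6_1$ & $4,2$ & $\underline{5},3$ & $8_2$ & $5,1,2$ & $\underline{6},3,\underline{3}$ \\
$6_2$ & $3,1,2$ & $\underline{4},3,\underline{3}$ & $8_3$ & $4,4$ & $\underline{5},5$ \\
$6_3$ & $2,1,1,2$ & $\underline{3},3,\underline{3},3$ & $8_4$ & $4,1,3$ & $5,\underline{3},4$ \\
$7_1$ & $7$ & $\underline{7}$ & $K_p$, $p>0$ & $2p-1,2$ & $\underline{2p},3$ \\
$7_2$ & $5,2$ & $\underline{6},3$ & $K_p$, $p<0$ & $2|p|,2$ & $\underline{2|p|+1},3$ \\
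$7_3$ & $4,3$ & $\underline{5},4$ & $T(2,p)$ & $2p+1$ & $\underline{2p+1}$ \\
$7_4$ & $3,1,3$ & $\underline{4},3,\underline{4}$ & & & \\ \hline
\end{tabular}
\medskip
\caption{\label{conway}}
\end{table}

Finally, $8_5$ is the $(3,3,2)$ pretzel knot, and $\mathcal{T}_{-8_5}$ is a triangle whose sides are replaced by $3$, $3$ and $2$ parallel edges.

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
We claim that for all $m \geq 0$ and $r_1, \dotsc, r_m \geq 2$,
\begin{equation} \label{fan}
\Phi_{\mathcal{F}(r_1, \dotsc, r_m)}(q) = h_{r_1} \cdots h_{r_m}.
\end{equation}
For $m=0$, the fan is a single edge and the left side is
\begin{equation*}
(q)_{\infty} \sum_{b \geq 0} \frac{q^b}{(q)_b} = 1 \quad (\text{by (\ref{euler})}).
\end{equation*}

Let $m \geq 1$ and $r = r_m$. We obtain $\mathcal{F}(r_1, \dotsc, r_m)$ from $\mathcal{F}(r_1, \dotsc, r_{m-1})$ by extending the path by $r-2$ vertices and adding a spoke at its end. This creates $r-1$ edges and one face. Let $b_0$ be the variable at the end of the old path, $b_1, \dotsc, b_{r-2}$ the variables at the new vertices and $a$ the variable of the new face. The new factors in (\ref{phi}) are
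\begin{equation*}
\underbrace{(q)_{\infty}^{r-1} \prod_{i=1}^{r-2} q^{b_{i-1} b_i}}_{\text{new edges}} \; \cdot \; \underbrace{\prod_{i=1}^{r-2} \frac{q^{b_i}}{(q)_{b_i}}}_{\substack{\text{new vertices,} \\ \text{exterior face}}} \; \cdot \; \underbrace{\frac{\lambda_a^r q^{-a}}{(q)_a} \prod_{i=0}^{r-2} \frac{q^{a b_i}}{(q)_{a + b_i}}}_{\text{new face}}.
\end{equation*}
By Lemma \ref{polygon}, the sum of this expression over $a, b_1, \dotsc, b_{r-2} \geq 0$ is $h_r$, whatever the values of the old variables. Hence (\ref{fan}) follows by induction.

Since $h_2 = 1$, (\ref{fan}) shows that for each knot in Table \ref{conway}, $\Phi_K(q)$ is the product of the $h_{r_i}$ with $r_i$ underlined and $\Phi_{-K}(q)$ is the product of the remaining $h_{r_i}$. These are 42 of the entries in Table \ref{tbl}.

For $\Phi_{-8_5}(q)$, let $v$ and $w$ be the ends of the double edge of $\mathcal{T}_{-8_5}$. Take the third vertex as the root and a triangular face as the exterior face. Deleting one of the two edges $vw$ leaves $\mathcal{F}(2,2,3,2,2)$. The deleted edge and the two-sided face beside it contribute to (\ref{phi}) the factor
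\begin{equation*}
(q)_{\infty} \sum_{a \geq -\min(b_v, b_w)} \frac{q^{(a + b_v)(a + b_w)}}{(q)_{a + b_v} (q)_{a + b_w}}.
\end{equation*}
After the shift $a \to a - \min(b_v, b_w)$, this is the left side of (\ref{key}) with $r=2$ and $b_0 = |b_v - b_w|$, so it equals $1$. By (\ref{fan}), $\Phi_{-8_5}(q) = h_2^4 h_3 = h_3$.
\end{proof}

\end{document}
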